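# Indefinite Theta Series on Cones with Irrational Edges

Claude

*Autonomous unpublished manuscript*

**Abstract:** Theta series on tetrahedral and cubical cones are known to have a modular completion if the isotropic edges of the cone are rational. We remove this hypothesis. The completed series always transforms like a Jacobi form. For tetrahedral and simple cubical cones an irrational edge makes it nowhere smooth, and we determine its Sobolev exponent exactly. On tetrahedral cones with at least three walls it converges absolutely at every point, with no Diophantine condition.

Let $L$ be a lattice with an integer valued quadratic form $q$ of signature $(d^+,d^-)$, $d^\pm\ge1$, and bilinear form $\langle\cdot,\cdot\rangle$, so that $\langle x,x\rangle=2q(x)$. Set $V=L\otimes\mathbb R$, $d=d^++d^-$, and $e(x)=\exp(2\pi ix)$. A function $h$ on $V$ gives the formal theta series

$$\theta_L(h;\tau,z)=\sum_{l\in L^\vee}\mathfrak e_l\,h\big(\sqrt y\,(l+a)\big)\,e\big(q(l)\tau+\langle z,l\rangle\big),\qquad y=\operatorname{Im}\tau,\quad z=a\tau+b,\quad a,b\in V,$$

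with values in $\mathbb C[L^\vee/L]$. If $h$ is a signed indicator function of a cone on which $q\ge0$, one wants to smoothen $h$ so that the series becomes modular.

Zwegers [Zwe02] achieved this for $d^-=1$. Alexandrov, Banerjee, Manschot, and Pioline [Ale+18] treated $d^-=2$, and Nazaroğlu [Naz18] extended their work to all signatures. Westerholt-Raum [Wes16, Theorem I] proved that non-negative tetrahedral and cubical cones *with rational isotropic edges* yield real-analytic Jacobi forms with meromorphic singularities. Kudla [Kud18] and Funke and Kudla [FK19; FK21] obtained completions by integrating the theta form of [KM86] over compact cubes, simplices, and polygons. See also [BKZ23] for polyhedral cones with $d^+=1$, and [AB24] for rational isotropic walls.

As far as we know, isotropic edges have been assumed rational wherever they were admitted. The irrational case is left open in [Wes16], with the remark that convergence is then related to Roth's theorem. We address three questions about it: (1) Is the completion still modular? (2) How regular is it? (3) Where does it converge?

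For a finite set $E\subset V\setminus\{0\}$ put $\operatorname{sgn}_E(x)=\prod_{w\in E}\operatorname{sgn}\langle x,w\rangle$. By a *kernel* we mean a finite sum

$$\varphi=\sum_Ea_E\operatorname{sgn}_E,\qquad a_E\ne0,\quad\#E\le d^-,\quad\operatorname{span}E\text{ negative semi-definite},\tag{0.1}$$

that vanishes almost everywhere on $\{q<0\}$. Tetrahedral and cubical cones give examples; see Section 1.4. The smoothened kernel is

$$\widehat\varphi(x)=\sum_Ea_E\;\mathbb E\prod_{w\in E}\operatorname{sgn}\big(\langle x,w\rangle+G_w\big),\tag{0.2}$$

where $(G_w)_{w\in E}$ is a centered Gaussian vector with covariances $-\langle w,w'\rangle/4\pi$. If $\operatorname{span}E$ is definite, the expectation is the convolution in [Wes16, (3.1)]. In the degenerate case it is the limit of such convolutions, and we take this as the definition.

The elements of the sets $E$ in (0.1) are the *walls*, and their subsets are the *faces*. An *edge* is a face of $d^-$ linearly independent vectors. The radical of a face is the radical of its span. A *cusp* is a line that is the radical of a face, and its *order* is the least cardinality of such a face. Our main invariant is

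$$k=\text{the least order of an irrational cusp},$$

with $k=\infty$ if there is none. Thus $k=1$ exactly if some isotropic wall spans an irrational line. Let $\mathscr D$ be the union of the divisors $\langle z,n\rangle\in\mathbb Z\tau+\mathbb Z$, where $n\in L$ runs through primitive generators of the rational cusps.

We call a tetrahedral or cubical cone *simple* if every edge together with any further wall is linearly independent. Tetrahedral cones are always simple, and their cusps have order $d^-$. For simple cones, $k=\infty$ is equivalent to the rationality hypothesis of [Wes16].

**Theorem I.** *Let $\varphi$ be any kernel, and let $\tau\in\mathbb H$.*

*(i) The series $\theta_L(\widehat\varphi;\tau,\cdot)$ converges in the sense of distributions, and $\theta_L(\widehat\varphi)$ transforms like a Jacobi form of weight $d/2$, index $L$, and type $\rho_L$.*

*(ii) Outside $\mathscr D$ it lies in the Sobolev space $H^s_{\rm loc}$ for every $s<k-1$. If $k=\infty$, it is real-analytic in $(\tau,z)$ there. If $k\ge2$, both $\theta_L(\varphi)$ and $\theta_L(\widehat\varphi)$ converge absolutely for almost all $z$.*

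*(iii) If $\varphi$ comes from a simple cone and $k<\infty$, then $\theta_L(\widehat\varphi;\tau,\cdot)$ lies in $H^{k-1}$ on no non-empty open set.*

So rationality is not needed for modularity, and for simple cones it is necessary and sufficient for real-analyticity. The next theorem decides absolute convergence for all tetrahedral cones with an irrational edge.

**Theorem II.** *(i) Suppose that no wall is isotropic and all radicals have dimension at most $1$. This holds for every tetrahedral cone with $d^-\ge2$. Then $\theta_L(\widehat\varphi)$ converges absolutely at every point and is locally bounded.*

*Call a cusp exceptional if it has order $2$ and lies in a rational totally isotropic subspace. If there is none, the convergence is locally uniform, and the transformation law holds at every point. In general, the sum is continuous wherever $\langle l+a,n\rangle\neq0$ for all $l\in L^\vee$ and all exceptional cusps $\mathbb Rn$.*

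*(ii) For a tetrahedral cone with $d^-=1$ and an irrational cusp, $\theta_L(\widehat\varphi)$ diverges at every point.*

Roth's theorem, in the form of Schmidt's subspace theorem, lets us pass from Sobolev to Hölder regularity and admit radicals of any dimension.

**Theorem III.** *Suppose that $k\ge2$ and that all radicals are algebraic. Suppose also that every radical which meets a rational totally isotropic subspace non-trivially contains a vector $n\in L\setminus\{0\}$, and choose one such $n$ in each. On the set where $\langle a,n\rangle\notin\mathbb Z$ for all chosen $n$, the series $\theta_L(\widehat\varphi)$ converges absolutely and locally uniformly. It is of class $C^s$ in $z$ for every $0\le s<k-1$, and real-analytic in $\tau$ for fixed $a,b$.*

The hypothesis on rational subspaces is automatic if $L$ has Witt index at most $1$. For simple cones the exponent $k-1$ is optimal by Theorem I. For $d^+=1$, Proposition 5.3 also decides convergence of the uncompleted series on an algebraic cone at every algebraic $a$.

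As an example, take $L=\mathbb Z^3$, $q(l)=l_1^2-l_2^2-l_3^2$, and the tetrahedral cone spanned by the isotropic vectors $(1,\cos\frac{2\pi j}7,\sin\frac{2\pi j}7)$, $j=1,2,4$. Normalize its walls by $\langle w_i,w_i\rangle=-1$. Then $\langle w_i,w_j\rangle=1$ for $i\ne j$, and (0.2) becomes

$$\widehat\varphi(x)=-\frac12+\frac14\sum_{i<j}\Big|\operatorname{erf}\big(\sqrt{2\pi}\langle x,w_i\rangle\big)+\operatorname{erf}\big(\sqrt{2\pi}\langle x,w_j\rangle\big)\Big|.$$

Here $k=2$. The completion is a continuous Jacobi form of weight $3/2$. In $z$ it is Hölder continuous of every exponent less than $1$, and Lipschitz on no open set. At $z=0$ the uncompleted series converges, and the completion is a real-analytic modular form.

*Remark.* We prove optimality of $k-1$ only for simple cones, since contributions of different faces can cancel in general. For radicals of dimension at least $2$ that Theorem III does not cover, we obtain only Theorem I. We do not study the type of the singularities along $\mathscr D$.

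Section 1 collects notation. In Section 2 we decompose $\widehat\varphi$ into Gaussians along flags of faces. This is an incomplete theta integral in the sense of Funke and Kudla; what we add is its size at the boundary of the symmetric space. Sections 3 and 4 prove Theorem I, and Section 5 proves Theorems II and III.

# 1 Preliminaries

**1.1 Lattices** Write $r=d^-$. A subspace is rational if it is spanned by lattice vectors, and algebraic if it is spanned by vectors with algebraic coordinates. Fix an orthogonal decomposition $V=V_+\oplus V_-$ into definite subspaces and set $|x|^2=2q(x_+)-2q(x_-)$. The letters $c,C$ denote positive constants that may change.

The isotropic vectors of a semi-definite subspace form its radical. A negative semi-definite subspace of dimension $r$ has a positive semi-definite orthogonal complement with the same radical, and conversely.

Given an isotropic $n\ne0$, choose an isotropic $n^*$ with $\langle n,n^*\rangle=1$ and write

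$$x=\xi n+tn^*+x',\qquad x'\in V'=\{n,n^*\}^\perp,\qquad t=\langle x,n\rangle,\qquad q(x)=\xi t+q(x').\tag{1.1}$$

**1.2 Jacobi forms** Let $\rho_L$ be the Weil representation, normalized as in [Wes16, Section 1.4]. The transformation law in Theorem I is

$$\theta(\tau+1,z)=\rho_L(\mathsf T)\theta(\tau,z),\qquad\theta\big(\tfrac{-1}\tau,\tfrac z\tau\big)=\tau^{d/2}e\big(q(z)/\tau\big)\rho_L(\mathsf S)\theta(\tau,z),$$

$$\theta(\tau,z+\lambda\tau+\mu)=e\big(-q(\lambda)\tau-\langle z,\lambda\rangle\big)\theta(\tau,z)\qquad(\lambda,\mu\in L).$$

It makes sense for families of distributions in $z$. Let $\Delta$ be the Laplace operator of $\langle\cdot,\cdot\rangle$.

**Theorem 1.1** (Vignéras [Vig77]; see [Wes16, Theorem 1.1]). *If $he^{-2\pi q}$ is a Schwartz function and $\sum_ix_i\partial_ih=\Delta h/4\pi$, then $\theta_L(h)$ satisfies this transformation law.*

For a function $f$ on $V$ put $f_\tau(x)=e(\operatorname{Re}(\tau)q(x))f(\sqrt y\,x)$, and let $Zf(a,b)=\sum_{l\in L^\vee}\mathfrak e_lf(l+a)e(\langle l,b\rangle)$ be its Zak transform. For $f=he^{-2\pi q}$ we have

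$$\theta_L(h;\tau,a\tau+b)=e(-q(a)\tau)\,Zf_\tau(a,b).$$

Parseval's identity in $b$ gives, for any ball $\Omega\subset V^2$,

$$\|Zf\|_{H^s(\Omega)}\ll\|(1+|x|)^sf\|_{L^2(V)}\qquad(s\le0).\tag{1.2}$$

If the right side is finite, the series $Zf$ converges in $H^s(\Omega)$.

**1.3 The smoothing operator** Choose a smooth $\chi$ on $\mathbb R$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\mathcal H$ be the Fourier multiplier $\chi(q)e^{\pi q}$, where the Fourier transform is taken with respect to $\langle\cdot,\cdot\rangle$. It is continuous on Schwartz functions and on tempered distributions.

If $\operatorname{span}E$ is negative semi-definite and $\Phi$ is bounded and measurable, then

$$\mathcal H\,\Phi\big((\langle x,w\rangle)_{w\in E}\big)=\mathbb E\,\Phi\big((\langle x,w\rangle+G_w)_{w\in E}\big).\tag{1.3}$$

Indeed, $e^{\pi q(\sum s_ww)}=\mathbb E\,e(\sum s_wG_w)$. In particular $\widehat\varphi=\mathcal H\varphi$. By (0.2), $\widehat\varphi$ is continuous at every point that is orthogonal to no isotropic wall.

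**1.4 Tetrahedral and cubical cones** A tetrahedral cone is $\mathscr C\cup-\mathscr C$, where $\mathscr C=\{x:\langle x,w_i\rangle\ge0,\ 0\le i\le r\}$ is non-negative and has inner points. With $s_i=\operatorname{sgn}\langle x,w_i\rangle$, its kernel is

$$\varphi=2^{-r-1}\Big(\prod_i(1+s_i)+(-1)^r\prod_i(1-s_i)\Big)=2^{-r}\sum_{\#E\equiv r\ (2)}\operatorname{sgn}_E.$$

Since $\mathscr C\cap V_-=0$, the forms $\langle\cdot,w_i\rangle$ satisfy exactly one relation on $V_-$, and its coefficients are positive. It cannot hold on $V$, as $\mathscr C$ has inner points. So the walls are independent. For $\#E=r$ the space $E^\perp$ lies in the cone, so $\operatorname{span}E$ is negative semi-definite.

No isotropic $n\ne0$ is orthogonal to all walls, because $x+\mathbb Rn$ contains negative vectors for generic $x$. A proper subset of an edge lies in two edges, so its radical is orthogonal to all walls and vanishes. Hence radicals have dimension at most $1$, and cusps have order $r$.

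A cubical cone is given by a non-zero kernel of the form

$$\varphi=2^{-r}\prod_{i=1}^r\big(\operatorname{sgn}\langle x,w_i\rangle+\operatorname{sgn}\langle x,w_i'\rangle\big).$$

It is simple if every choice of one wall from each pair, together with any further wall, is linearly independent. In that case the span of a face is the intersection of the spans of the edges that contain it. So every cusp is an intersection of radicals of edges. Conversely, the radical of an edge is spanned by its vectors of minimal support, and these span cusps. Therefore $k=\infty$ if and only if all edges have rational radicals.

**1.5 The subspace theorem**

**Theorem 1.2** (Schmidt [Sch80, Chapter VI]). *Let $\ell_1,\dots,\ell_m$ be linearly independent linear forms in $m$ variables with algebraic coefficients, and let $\epsilon>0$. The solutions $l\in\mathbb Z^m\setminus\{0\}$ of $\prod_i|\ell_i(l)|<|l|^{-\epsilon}$ lie in finitely many proper subspaces of $\mathbb Q^m$.*

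# 2 Decomposition along flags

**2.1 Flags** Let $F$ be the span of a face and $U$ its radical. The space $F^\perp/U$ is non-degenerate with positive index $d^+-\dim U$. The preimage $P_F\subseteq F^\perp$ of a maximal positive definite subspace is positive semi-definite, of dimension $d^+$, with radical $U$. Fix one such $P_F$ for each $F$, with $P_0=V_+$. It is the graph of a linear map $M_F:V_+\to V_-$ of norm at most $1$.

A *flag* $\mathfrak F$ is an ordered edge $(w_1,\dots,w_r)$. Put $F_i=\operatorname{span}(w_1,\dots,w_i)$ and $M_i=M_{F_i}$. For $u\in V_+$ and $v\in V_-$ set

$$p(u)=\det\big((M_i-M_{i-1})u\big)_{1\le i\le r},\qquad\varphi_{\mathfrak F}(u+v)=\operatorname{sgn}(p(u))\,\mathbf 1\big\{v\in\operatorname{conv}(M_0u,\dots,M_ru)\big\}.$$

**Lemma 2.1.** *The kernel $\varphi$ agrees almost everywhere with a linear combination of the $\varphi_{\mathfrak F}$.*

*Proof.* View a function on $V_-$ that is constant on the chambers of a finite affine hyperplane arrangement as a polyhedral $r$-chain $\Phi$. Let $V_-=X_0\supset\dots\supset X_r$ be affine subspaces with $\operatorname{codim}X_i=i$. Take the part of $\partial\Phi$ in $X_1$, then the part of its boundary in $X_2$, and so on. The result is a multiple $\Phi(X_\bullet)$ of the point $X_r$, and it is linear in $\Phi$.

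Choose a point $o(X)$ in every affine subspace $X$. A compactly supported chain of top dimension in an affine space of positive dimension is the cone over its boundary with any apex. By induction, a compactly supported $\Phi$ equals

$$\sum_{X_\bullet}\Phi(X_\bullet)\,[o(X_0),\dots,o(X_r)].$$

Apply this to $\Phi(v)=\varphi(u+v)$, which is supported in $|v|\le|u|$. For almost all $u$, the subspaces $X_F=\{v:u+v\perp F\}$ are distinct for distinct $F$, and we take $o(X_F)=M_Fu$. The coefficient $\operatorname{sgn}_E(X_\bullet)$ vanishes unless $E$ is an edge and $X_i=X_{F_i}$ for an ordering of $E$. In that case it is $\pm2^r$, with a sign independent of $u$. ∎

**2.2 Majorants** Fix a flag and let $U_i$ be the radical of $F_i$. These spaces increase, by at most one dimension at a time. Let $i_1<\dots<i_\nu$ be the indices at which they increase, and put $i_0=0$ and $g_j=i_j-i_{j-1}$. Choose $n_j\in U_{i_j}\setminus U_{i_j-1}$. If $\nu\ge1$, then $\mathbb Rn_1$ is a cusp of order at most $g_1$. We call it the cusp of the flag.

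Choose dual vectors $n_j^*$ that span a totally isotropic space. Let $x'$ be the component of $x$ orthogonal to all $n_j,n_j^*$. For $T=(T_1\ge\dots\ge T_\nu\ge1)$ set

$$|x|_T^2=\sum_{j=1}^\nu\big(T_j^2\langle x,n_j\rangle^2+T_j^{-2}\langle x,n_j^*\rangle^2\big)+|x'|^2.$$

We put $T_{\nu+1}=1$. Uniformly in $T$ we have

$$T_1^{-1}|x|\ll|x|_T\ll T_1|x|,\qquad\operatorname{dist}(x,U_r)\ll|x|_T,\qquad|\langle x,\tilde x\rangle|\ll|x|_T|\tilde x|_T.\tag{2.1}$$

For $0=\epsilon_0<\epsilon_1<\dots<\epsilon_r<\epsilon_{r+1}=1$ put $\lambda_i=\epsilon_{i+1}-\epsilon_i$ and $M=\sum_{i=0}^r\lambda_iM_i$. Since $M_0=0$, the graph $P$ of $M$ is positive definite. Put $N=P^\perp$ and $|x|_\epsilon^2=2q(x_P)-2q(x_N)$.

**Lemma 2.2.** *Suppose that $T_j\le\epsilon_{i_j}^{-1/2}<2T_j$ for all $j$. Then, uniformly in $\epsilon$,*

$$|x|_\epsilon\asymp|x|_T,\qquad|p(u)|\ll|u+Mu|_\epsilon^r\prod_jT_j^{g_j}.$$

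*Proof.* Let $x=u+Mu$ and $x_i=u+M_iu$. Since $x=\sum\lambda_ix_i$ and $x_i-x\in V_-$,

$$2q(x)=\sum_i\lambda_i\big(2q(x_i)+|x_i-x|^2\big).$$

We have $q(x_i)\gg\operatorname{dist}(x_i,U_i)^2$, and therefore $q(x)\gg\sum_i\lambda_i\operatorname{dist}(x,U_i)^2$. The map $x\mapsto x'$ vanishes on all $U_i$, and $\langle\cdot,n_j^*\rangle$ vanishes on $U_i$ for $i<i_j$. This gives $|x'|^2\ll q(x)$ and $\epsilon_{i_j}\langle x,n_j^*\rangle^2\ll q(x)$.

Next, $n_j$ is orthogonal to all $U_i$, and to $x_i$ for $i\ge i_j$. The Cauchy-Schwarz inequality gives

$$\langle x,n_j\rangle^2\le\epsilon_{i_j}\sum_{i<i_j}\lambda_i\langle x_i,n_j\rangle^2\ll\epsilon_{i_j}q(x).$$

So $|x|_T\ll|x|_\epsilon$ on $P$. The same argument applies to $-q$ on $N$. Indeed, $N$ is the graph of $\sum\lambda_iM_i^*$, and the graph $P_{F_i}^\perp$ of the euclidean adjoint $M_i^*$ is negative semi-definite with radical $U_i$. Hence $|x|_T\ll|x|_\epsilon$ on $V$. Both quadratic forms have determinants independent of $\epsilon$ and $T$, so the reverse inequality follows.

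The vector $(M_i-M_{i-1})u=x_i-x_{i-1}$ is orthogonal to $F_{i-1}$. In the coordinates $\langle\cdot,w_i\rangle$ on $V_-$ the determinant $p$ is therefore triangular, and it is a constant multiple of $\prod_i\langle x_{i-1},w_i\rangle$. The $i$-th factor is a fixed linear form in $u$ that vanishes on the projection of $U_{i-1}$ to $V_+$. It is thus $O(\operatorname{dist}(x,U_{i-1}))$. This is $O(T_j|x|_T)$ for $i_{j-1}<i\le i_j$, and $O(|x|_T)$ for $i>i_\nu$. ∎

**2.3 Decomposition of $\widehat\varphi$**

**Proposition 2.3.** *The function $f=\widehat\varphi\,e^{-2\pi q}$ is a linear combination of functions*

$$f_{\mathfrak F}=\sum_T\mu(T)A_T,\qquad\mu(T)=\prod_jT_j^{1-g_j}\le T_1^{1-g_1},$$

*one for each flag. Here $T_1\ge\dots\ge T_\nu\ge1$ run through powers of $2$, and there is a single term with $\mu=1$ if $\nu=0$. Each $A_Te^{2\pi q}$ satisfies the hypotheses of Theorem 1.1. Each $A_T$ is entire, and uniformly in $T$*

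$$|A_T(x+i\tilde x)|\ll\exp\big(-c|x|_T^2+C|\tilde x|_T^2\big).\tag{2.2}$$

*The decomposition holds at every point that is orthogonal to no isotropic wall.*

*Proof.* Let $\delta_\epsilon$ be the image of the measure $p(u)\,du$ under $u\mapsto u+Mu$. We have $M=M_r-\sum_i\epsilon_i(M_i-M_{i-1})$. The substitution $v=Mu$ thus gives $\varphi_{\mathfrak F}=\int\delta_\epsilon\,d\epsilon$ as tempered distributions, and hence $\mathcal H\varphi_{\mathfrak F}=\int\mathcal H\delta_\epsilon\,d\epsilon$.

View $p$ as a homogeneous polynomial of degree $r$ on $P$. Write $du=\omega\,dx_P$, where $dx_P$ is the euclidean measure of $2q$ on $P$. The factor $\omega$ is proportional to the volume of $\{u:|u+Mu|_\epsilon\le1\}$, so $\omega\ll\prod_jT_j$ by Lemma 2.2. The Fourier transform of $\delta_\epsilon$ is supported on $N$, and

$$\mathcal H\delta_\epsilon(x)=2^{r/2}\omega\,\big(e^{-\Delta_P/8\pi}p\big)(x_P)\,e^{4\pi q(x_N)}.$$

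The last two factors are eigenfunctions of $\sum x_i\partial_i-\Delta/4\pi$ on $P$ and $N$, with eigenvalues $r$ and $-r$. So Vignéras's equation holds. Moreover, $e^{-2\pi q}\mathcal H\delta_\epsilon$ is $e^{-\pi|x|_\epsilon^2}$ times a polynomial of degree at most $r$. In an orthonormal basis for $|\cdot|_\epsilon$, its coefficients are $O(\prod_jT_j^{g_j+1})$.

The set of $\epsilon$ that belong to a given $T$, in the sense of Lemma 2.2, has measure at most $\prod_jT_j^{-2g_j}$. Define $\mu(T)A_T$ as the integral of $e^{-2\pi q}\mathcal H\delta_\epsilon$ over this set. Then (2.2) follows.

There are $O(\log^r2T_1)$ tuples with given $T_1$, and $|x|_T\ge T_1|\langle x,n_1\rangle|$. The series for $f_{\mathfrak F}$ therefore converges in $L^1_{\rm loc}$, and locally uniformly outside $n_1^\perp$. It converges uniformly if $g_1\ge2$. Lemma 2.1 gives the decomposition almost everywhere, and continuity gives the last claim. ∎

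By (2.1), the bound (2.2) also holds for $(A_T)_\tau$. It does so uniformly for $(\operatorname{Re}\tau,y)$ in a small complex neighborhood of any compact subset of $\mathbb H$.

# 3 Modular theta series

*Proof of Theorem I (i) and (ii).* We treat each flag separately. If $\nu=0$, then (2.2) and Theorem 1.1 show that it contributes a real-analytic Jacobi form. Assume $\nu\ge1$. We claim that

$$\|Z(A_T)_\tau\|_{H^s(\Omega)}\ll T_1^s\qquad(s>-\tfrac12).\tag{3.1}$$

The $L^1$ and $L^2$ norms of $e^{-c|x|_T^2}$ do not depend on $T$. Derivatives in $a$ and $b$ act on the summands of $Z$ as differentiation and as multiplication by coordinates of $l$. By (2.1) and Cauchy's estimate, each costs a factor $O(T_1)$. So (1.2) gives (3.1) for integers $s\ge0$, and interpolation gives it for all $s\ge0$. For $-\frac12<s<0$ use (1.2) directly, since the Gaussian has width $T_1$ in the coordinate $\langle x,n_1^*\rangle$.

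In particular, $(1+|x|)^sf_{\mathfrak F}\in L^2$ for $s<0$. The series $Z(f_{\mathfrak F})_\tau$ thus converges as a distribution, and it equals $\sum_T\mu(T)Z(A_T)_\tau$. Theorem 1.1 applies to each term. This proves (i), for each flag separately.

If the cusp of the flag is irrational, then $g_1\ge k$. By (3.1) the sum over $T$ converges in $H^s_{\rm loc}$ for $s<k-1$. If $k\ge2$, then $\sum_T\mu(T)<\infty$ and $f_{\mathfrak F}\in L^1$. The estimates for $p$ and $\omega$ in Section 2 also give $\int|\varphi_{\mathfrak F}|e^{-2\pi yq}\ll\sum_T\mu(T)$. So both series converge absolutely for almost all $a$.

If the cusp is rational, take $n_1\in L$ primitive. For $|\langle x,n_1\rangle|\ge\delta>0$ we have $|x|_T\ge\delta T_1$, and so by (2.1)

$$|x|_T^2\gg_\delta T_1^2+|x|+|q(x)|.\tag{3.2}$$

An imaginary part $\tilde x$ that is small compared with $\delta$ changes only the constant $c$ in (2.2). Hence the double series over $T$ and $l$ converges normally on a complex neighborhood of every point with $\langle a,n_1\rangle\notin\mathbb Z$. Its sum is real-analytic there. The transformation $\mathsf S$ replaces $(a,b)$ by $(-b,a)$, so the sum is also real-analytic where $\langle b,n_1\rangle\notin\mathbb Z$.

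Finally, almost every $x$ with $\varphi_{\mathfrak F}(x)\neq0$ satisfies $q(x)\asymp|x|_T^2$ for some $T$. So (3.2) also gives convergence of the uncompleted series for almost all $a$. For $\nu=0$ we even have $q(x)\asymp|x|^2$ at such $x$. ∎

# 4 Irrational cusps

**4.1 The kernel near a cusp** Fix a cusp $\mathbb Rn$ and coordinates (1.1). Let $\varphi^+$ arise from (0.1) by replacing $\operatorname{sgn}\langle x,w\rangle$ with $\operatorname{sgn}\langle n,w\rangle$ for every wall $w\not\perp n$. Define $\widehat\varphi^+$ by (0.2). Both functions are independent of $\xi$.

**Lemma 4.1.** *There is $\eta>0$ such that $\widehat\varphi(x)=\widehat\varphi^+(x)+O(e^{-c\xi^2})$ for $|t|+|x'|\le\eta\xi$. Both $\varphi^+$ and $\widehat\varphi^+$ vanish almost everywhere on $\{t<0\}$.*

*Proof.* The first claim is the tail bound for the $G_w$. For large $\xi$ we have $\varphi^+(x)=\varphi(x)$, and $q(x)<0$ if $t<0$. So $\beta(t)\varphi^+=0$ for every test function $\beta$ supported in $t<0$. Adjoining $n$ to a face orthogonal to $n$ keeps its span negative semi-definite, and $G_n=0$. By (1.3), $\beta(t)\widehat\varphi^+=\mathcal H(\beta(t)\varphi^+)=0$. ∎

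**Lemma 4.2.** *Let $\mathbb Rn$ be a cusp of order $k$ of a simple cone. After possibly replacing $n$ by $-n$, the function $t^{1-k}\widehat\varphi^+(tn^*+x')$ is bounded for $t>0$. For almost all $x'\in V'$ it has a limit $J(x')$ as $t\downarrow0$. There are arbitrarily large balls in $V'$ on which $J\ne0$ almost everywhere.*

*Proof.* Let $E=\{w_1,\dots,w_r\}$ be an edge such that $E'=\{w_1,\dots,w_k\}$ has radical $\mathbb Rn$. Then $n=\sum_{i\le k}\gamma_iw_i$ with all $\gamma_i\ne0$. We first show that, after changing signs of $n$ and the $w_i$,

$$\varphi^+=\pm\mathbf 1\{\langle x,w_i\rangle>0\text{ for }i\le k\}\cdot\psi\tag{4.1}$$

outside the walls. Here $\psi$ is a combination of functions $\operatorname{sgn}_{E''}$ with $E'\sqcup E''$ an edge, and $\psi\ne0$ near some point of $E'^\perp$ that lies outside the walls of $\psi$.

In the tetrahedral case $E'=E$. We arrange $\langle n,w_0\rangle>0$ and obtain $\psi=1$.

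In the cubical case $n$ lies in the radical of every edge containing $E'$, so $n\perp w_j,w_j'$ for $j>k$. Suppose that $n\perp w_i'$ for some $i\le k$. Then $n$ is orthogonal to the edge $(E\setminus\{w_i\})\cup\{w_i'\}$, and so it lies in its span. As $\gamma_i\neq0$, this contradicts simplicity. Thus (4.1) holds with $\psi$ the product of the factors with $j>k$. To find the required point, take $x\in E^\perp$ outside all $w_j'^\perp$. Then move it slightly within $E'^\perp$ so that $\langle x,w_j\rangle$ and $\langle x,w_j'\rangle$ have the same sign for all $j>k$.

Lemma 4.1, applied near this point, shows that all $\gamma_i$ are positive.

Now put $X_w=\langle tn^*+x',w\rangle+G_w$. Almost surely $\sum_{i\le k}\gamma_iX_{w_i}=t$, and $X=(X_{w_1},\dots,X_{w_{k-1}})$ is a non-degenerate Gaussian vector. The indicator in (4.1) restricts $X$ to the dilate by $t$ of a fixed $(k-1)$-simplex. This event has probability $O(t^{k-1})$, and $t^{1-k}$ times its probability has a positive limit.

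Given $X$ in that simplex, $(X_w)_{w\in E''}$ is Gaussian with fixed covariance and with means $\langle x^\flat,w\rangle+O(t)$. Here $x^\flat\in E'^\perp$ is the orthogonal projection of $x'$ to $\{w_1,\dots,w_{k-1}\}^\perp$. The conditional expectations of the products of signs converge as $t\downarrow0$ whenever $x^\flat$ lies outside the walls of $\psi$. The resulting combination of their limits is close to $\psi(x^\flat)$ if $x^\flat$ is far from these walls. Since $x'\mapsto x^\flat$ maps $V'$ onto $E'^\perp/\mathbb Rn$, the lemma follows. ∎

**4.2 Failure of regularity**

*Proof of Theorem I (iii).* Let $\mathbb Rn$ be an irrational cusp of order $k$. Put $\Lambda=L\cap n^\perp$, and on $n^\perp$ define

$$\Phi(\xi n+x')=y^{(k-1)/2}J(\sqrt y\,x')\,e(\tau q(x')).$$

Suppose that $\Theta(a,b)=\sum_{l\in L}f_\tau(l+a)e(\langle l,b\rangle)$ lies in $H^{k-1}(\Omega_1\times\Omega_2)$ for two balls $\Omega_1,\Omega_2$. We may assume that $\langle a,n_1\rangle\notin\mathbb Z$ on $\overline\Omega_1$ for the primitive generators $n_1$ of all rational cusps.

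*Step 1: Boxes in the cusp.* As $n$ is irrational, $n^\perp+L$ is dense in $V$. By compactness of $V/L$, every sufficiently large ball in $n^\perp$ meets $\Omega_1+L$. By Lemma 4.2 there is a point $\xi_0n+x_0'\in\Omega_1+L$ such that $\Phi\ne0$ almost everywhere on a small ball $B\subseteq V'$ around $x_0'$.

Let $\Xi$ be the set of $\xi$ for which $(\xi-\xi_0)n$ lies in a small fixed neighborhood of $L$. It has positive density by the Kronecker-Weyl theorem. For large $R$, the set

$$D_R=\{x:\ \xi\in\Xi\cap[R,2R],\ 1\le Rt\le2,\ x'\in B\}$$

lies in $\Omega_1+L$ and has volume $\asymp1$.

*Step 2: A uniform bound.* We claim that, uniformly in $R$ and $l\in L$,

$$R^{k-1}\int_{D_R}|f_\tau(x+l)|\,e^{c|q(x+l)|}\,dx\ll(1+|l|)^k.\tag{4.2}$$

For flags with $\nu=0$ this follows from (2.2), and for flags with rational cusp from (3.2). Consider a flag with irrational cusp. By (2.1), the weight $e^{c|q|}$ is absorbed by (2.2) if $c$ is small. The set $D_R$ is covered by $O(R)$ unit balls, and $e^{-c|x|_T^2}$ has integral $O(\prod_jT_j^{-1})$ over any unit ball. So the left side is $O(R^k)$, which suffices if $|l|\gg R$. Otherwise $|x+l|_T\gg R/T_1$ on $D_R$, and the left side is

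$$\ll\sum_T(R/T_1)^k\,e^{-c(R/T_1)^2}\prod_{j\ge2}T_j^{-1}\ll1.$$

*Step 3: The limit.* For fixed $l\in\Lambda$, Lemmas 4.1 and 4.2 and bounded convergence give

$$\int_{D_R}\big|R^{k-1}f_\tau(x+l)-(Rt)^{k-1}e(\tau\xi t)\,\Phi(x'+l)\big|\,dx\longrightarrow0\qquad(R\to\infty).\tag{4.3}$$

The factor $(Rt)^{k-1}e(\tau\xi t)$ has absolute value $\asymp1$. Together with (4.2) this yields

$$\int_B|\Phi(x'+l)|\,e^{c|q(x'+l)|}\,dx'\ll(1+|l|)^k.\tag{4.4}$$

For fixed $l\in L\setminus\Lambda$ we have $|q(x+l)|\gg R$ on $D_R$. Then (4.2) gives $R^{k-1}\int_{D_R}|f_\tau(x+l)|\,dx\to0$.

Let $\beta\in C_c^\infty(\Omega_2)$ and $\beta_l=\int\beta(b)e(\langle l,b\rangle)\,db$. These numbers decrease rapidly. Put $g(x)=\sum_{l\in L}\beta_lf_\tau(x+l)$. Then

$$g(a+l)=\int\beta(b)\Theta(a,b)e(-\langle l,b\rangle)\,db.$$

Our assumption and Parseval's identity give $\int_{\Omega_1+L}|x|^{2k-2}|g(x)|^2dx<\infty$. Hence $R^{k-1}\int_{D_R}|g|\to0$. By (4.2) and (4.4) we may pass to the limit term by term, and we obtain

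$$\sum_{l\in\Lambda}\beta_l\,\Phi(x'+l)=0\qquad\text{for almost all }x'\in B.\tag{4.5}$$

*Step 4: Uniqueness.* Put $u_l=\Phi(x'+l)$ for $l\in\Lambda$. For almost all $x'\in B$, the sequence $u_le^{c|q(x'+l)|}$ grows at most polynomially, by (4.4). Applying (4.5) to a countable dense set of $\beta$, we may also assume that the distribution $\mathcal U(b)=\sum_{l\in\Lambda}u_le(\langle l,b\rangle)$ vanishes on $\Omega_2$.

Multiplying $u_l$ by $q(x'+l)$ amounts to applying a differential operator to $\mathcal U$. Therefore all derivatives of

$$s\longmapsto\sum_{l\in\Lambda}\beta_lu_l\,e\big(s\,q(x'+l)\big)$$

vanish at $s=0$. This function is holomorphic in a strip around $\mathbb R$, so it vanishes identically. Taking $s\in\mathbb Z$ and using $q(l)\in\mathbb Z$, we find that $\mathcal U$ vanishes on $\Omega_2+\mathbb Zx'$.

Now $\mathcal U$ is invariant under $\mathbb Rn+L^\vee$. The group $\mathbb Zx'+\mathbb Rn+L^\vee$ is dense unless $\langle l,x'\rangle\in\mathbb Z$ for some non-zero $l\in\Lambda$. Since $l\notin\mathbb Rn$, this excludes only a null set of $x'$. Thus $\mathcal U=0$, and $\Phi(x')=0$ for almost all $x'\in B$. This contradicts the choice of $B$. ∎

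# 5 Convergence at every point

**5.1 A lattice sum** Use the coordinates (1.1) and the norms $|x|_T^2=T^2t^2+\xi^2/T^2+|x'|^2$ for real $T\ge1$. Fix $c>0$ and put

$$\sigma=|t|(1+|\xi|),\qquad\Psi(x)=\frac{\sigma^{1/2}e^{-c\sigma-c|x'|^2}}{1+|\xi|},\qquad S(T)=\frac1T\sum_{l\in L^\vee}e^{-c|l|_T^2}.$$

Bounding $\Psi$ by its supremum on unit balls leads to the harmonic series. Poisson summation does better.

**Lemma 5.1.** *Uniformly in $a\in V$ and $R\ge1$,*

$$\sum_{x\in L^\vee+a,\ 1+|\xi|\ge R}\Psi(x)\ll S(R)\ll1.$$

*If $n$ lies in no rational totally isotropic subspace, then $S(R)\to0$ as $R\to\infty$.*

*Proof.* For $\delta>0$ let $\Gamma=\exp\big(-c(T^2t^2/\delta^2+\xi^2/T^2+|x'|^2)\big)$. With sums over $L^\vee+a$, put

$$S_a=\frac1T\sum\Gamma,\qquad P_a=\frac1T\sum\frac{2cT^2t^2}{\delta^2}\,\Gamma,\qquad Q_a=\frac1T\sum\Big(1-\frac{2c\xi^2}{T^2}\Big)\Gamma.$$

Then $-T\partial_TS_a=P_a+Q_a$ and $P_a\ge0$. Both $\Gamma$ and $(1-2c\xi^2/T^2)\Gamma=-\frac{T^2}{2c}\partial_\xi^2\Gamma$ have non-negative Fourier transforms. Poisson summation gives $0\le S_a\le S_0$ and $|Q_a|\le Q_0$. Integrating first for $a=0$ and then for general $a$, we get

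$$\int_R^\infty Q_0\,\frac{dT}T\le S_0(R),\qquad\int_R^\infty P_a\,\frac{dT}T\le2S_0(R).$$

The case $\delta=1$ also shows that $S$ is decreasing. Further, $S_0(R)\le\max(1,\delta)S(R)$. This is clear for $\delta\le1$, and follows from Poisson summation for $\delta\ge1$.

If $\delta\le\sigma<2\delta$, the range $1\le T/(1+|\xi|)\le2$ shows that $x$ contributes $\gg e^{-c|x'|^2}/(1+|\xi|)$ to the integral of $P_a$. These $x$ therefore contribute $O\big(\delta^{1/2}e^{-c\delta}(1+\delta)S(R)\big)$ to the sum in the lemma. Sum over $\delta\in2^{\mathbb Z}$.

For the last claim, note that $S(R)\ll R^{-1}\#\{l\in L^\vee:|l|_R\le1\}$. Let $K_\eta=\{|\xi|\le1,\ |x'|\le1,\ |t|\le\eta\}$. For $R\ge1/\eta$, this bound is at most a constant times the proportion of $s\in[-2R,2R]$ with $sn\in K_\eta+L^\vee$.

Let $A$ be the smallest rational subspace containing $n$. By the Kronecker-Weyl theorem, the upper limit of that proportion is at most the Haar measure of the part of $A/(A\cap L^\vee)$ covered by $K_\eta+L^\vee$. This tends to $0$ with $\eta$ unless $A\subseteq n^\perp$. In that case $n\in A^\perp$, and so $A\subseteq A^\perp$. ∎

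**5.2 Isolated cusps**

*Proof of Theorem II (i).* Group the flags by their cusps. Then $f=f_0+\sum_nf_n$ everywhere, where $f_0\ll e^{-c|x|^2}$ and

$$f_n=\sum_{T=1,2,4,\dots}T^{1-k_n}A_T.$$

Here $k_n\ge2$ is the order of $\mathbb Rn$, and the $A_T$ satisfy (2.2). We have $\sum_l|(A_T)_\tau(l+a)|\ll T$. This gives locally uniform convergence if $k_n\ge3$.

Let $k_n=2$. We first show that $f_n\ll e^{-c|x|^2}$ on $n^\perp$. For $|x'|\ge\eta|\xi|$ this follows from (2.2). Suppose that $|x'|\le\eta|\xi|$ with $\eta$ small, and by symmetry that $\xi>0$. There $f_0$ and the contributions of the other cusps are $O(e^{-c|x|^2})$ by (2.1). Since no wall is isotropic, $\widehat\varphi^+$ is continuous, so it vanishes on $n^\perp$ by Lemma 4.1. Hence $\widehat\varphi(x)\ll e^{-c\xi^2}$, while $|q(x)|\ll\eta^2\xi^2$. This proves the bound for $f$, and thus for $f_n$.

It follows that, for some $c>0$,

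$$|f_n(x)|\ll e^{-c|x|^2}+\Psi(x).\tag{5.1}$$

Indeed, for $\sigma\ge1$ this results from (2.2) and $T^2t^2+(1+|\xi|)^2/T^2\ge2\sigma$. For $\sigma\le1$, compare with the point $x-tn^*\in n^\perp$:

$$|f_n(x)-f_n(x-tn^*)|\ll\sum_TT^{-1}(T|t|)^{1/2}e^{-c\xi^2/T^2-c|x'|^2}\ll\frac{\sigma^{1/2}e^{-c|x'|^2}}{1+|\xi|}.$$

After decreasing $c$, the bound (5.1) holds for $(f_n)_\tau$, locally uniformly in $\tau$. Lemma 5.1 now gives absolute convergence and local boundedness. It gives locally uniform convergence if $n$ is not exceptional. If no cusp is exceptional, the sum is continuous, so the identities of Theorem I (i) hold pointwise.

Suppose that $n$ lies in a rational totally isotropic subspace $A$. Then $t$ depends only on $x$ modulo $A^\perp$, and the image of $x$ in $V/A^\perp$ has size $O(|t|+|x'|)$. The image of $L^\vee$ there is discrete. Let $a_0$ satisfy $\langle l+a_0,n\rangle\ne0$ for all $l$, and let $R>0$. On the terms with $|l'|\le R$, the quantity $|t|$ is bounded below for $a$ near $a_0$, so these terms converge uniformly there. The remaining terms contribute $O(e^{-cR^2})$ by Lemma 5.1, applied with a smaller constant. Hence the sum is continuous at $a=a_0$. ∎

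*Proof of Theorem II (ii).* We use a recurrence argument of Dani [Dan85]. Let $\mathbb Rn$ be the irrational cusp. Now $V'$ is positive definite. Take $2q(x')$ in place of $|x'|^2$ in the definition of $|x|_T$, so that $|\langle x,\tilde x\rangle|\le|x|_T|\tilde x|_T$.

Vectors $l\in L$ with $|l|_T<1$ are isotropic and mutually orthogonal, and hence proportional. So the open sets $\{T\ge1:|l|_T<1\}$, for primitive $\pm l$, are disjoint. Each is bounded, because an isotropic $l\in L\setminus\{0\}$ is not orthogonal to $n$. They therefore cannot cover a half-line.

Thus there are arbitrarily large $T$ for which $L$ has minimum at least $1$. The covolume does not depend on $T$, so the covering radius is then at most a constant $R$. For these $T$, the coset $L+a$ has a point with $\xi/T,\,Tt\in[R,3R]$ and $|x'|\ll R$. At such points $q$ is bounded, and $|\widehat\varphi(\sqrt y\,x)|\to1$ by Lemma 4.1 and (4.1). So the terms of the series do not tend to $0$. ∎

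**5.3 Algebraic cones** The next lemma is a case of the principle that algebraic diagonal flows are governed by rational subspaces; compare [FW94; BS24]. We include a direct proof.

**Lemma 5.2.** *In the notation of Section 2.2, suppose that the $n_i$ and $n_i^*$ are algebraic, and that $U=\operatorname{span}(n_1,\dots,n_j)$ meets every rational totally isotropic subspace trivially. Let $\epsilon>0$. Then $|l|_T\gg T_1^{-\epsilon}$ for all $l\in L^\vee\setminus\{0\}$ and all $T$ with $T_{j+1}=1$.*

*Proof.* Otherwise there is a sequence of pairs $(l,T)$ with $T_1\to\infty$ and $|l|_T\le T_1^{-\epsilon}$. Let $A$ be a minimal rational subspace that contains $l$ for infinitely many pairs, and keep only these pairs. Put $m=\dim A$ and $K_T=\{x\in A:|x|_T\le1\}$.

The radical $A_0$ of $A$ is rational and totally isotropic, so $A_0\cap U=0$. Since $|x|_T\gg\operatorname{dist}(x,U)$, the sets $K_T\cap A_0$ are uniformly bounded. Scalar products are bounded on $K_T$ by (2.1). Taking Gram determinants shows that the image of $K_T$ in the non-degenerate space $A/A_0$ has bounded volume. So the ellipsoids $K_T$ have bounded volume.

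We have $|x|_T\asymp\max_i\kappa_i|\ell_i(x)|$ with $d$ fixed algebraic forms $\ell_i$ and weights $\kappa_i$ that depend on $T$. Choose $m$ of the forms $\kappa_i\ell_i|_A$ whose determinant has maximal absolute value. Along a subsequence these are always the first $m$. By Cramer's rule they dominate the others on $A$, so $\operatorname{vol}K_T\asymp\prod_{i\le m}\kappa_i^{-1}$. Since $|l|\ll T_1$, we obtain

$$\prod_{i\le m}|\ell_i(l)|\ll|l|_T^m\operatorname{vol}K_T\ll T_1^{-\epsilon}\ll T_1^{-\epsilon/2}|l|^{-\epsilon/2}.$$

Theorem 1.2 contradicts the minimality of $A$. ∎

*Proof of Theorem III.* Flags without a cusp or with a rational cusp were treated in Section 3. For any other flag, choose the $n_i,n_i^*$ algebraic. Let $j\ge1$ be maximal such that $U=\operatorname{span}(n_1,\dots,n_j)$ contains no non-zero lattice vector. By hypothesis Lemma 5.2 applies to $U$. For arbitrary $T$ it gives $|l|_T\gg T_1^{-\epsilon}T_{j+1}^{-1}$ on $L^\vee\setminus\{0\}$.

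If $j<\nu$, let $n$ be the chosen lattice vector in $\operatorname{span}(n_1,\dots,n_{j+1})$. Then $|l+a|_T\gg T_{j+1}|\langle l+a,n\rangle|\gg T_{j+1}$, locally uniformly on the set in the theorem. In both cases a packing argument gives

$$\sum_{l\in L^\vee}e^{-c|l+a|_T^2}\ll\big(T_1^\epsilon T_{j+1}\big)^de^{-cT_{j+1}^2}\ll T_1^{d\epsilon}.$$

As in the proof of (3.1), the local $C^s$ norm of $Z(A_T)_\tau$ is therefore $O(T_1^{s+d\epsilon})$. Since $\mu(T)\le T_1^{1-k}$, the sum over $T$ converges in $C^s$ for $s<k-1$. The bound for $s=0$ holds termwise, and for $(\operatorname{Re}\tau,y)$ in a complex neighborhood. This gives absolute convergence and real-analyticity in $\tau$. ∎

**5.4 The uncompleted series**

**Proposition 5.3.** *Let $d^+=1$, let $\mathscr C$ be a closed, convex, non-negative polyhedral cone whose isotropic rays are algebraic, and let $a$ be algebraic. The series*

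$$\sum_{x\in(L+a)\cap\mathscr C}e^{-2\pi yq(x)}$$

*diverges if and only if there is an isotropic $n\in\mathscr C\setminus\{0\}$ with the following property: the smallest rational subspace $A$ containing $n$ has dimension at most $2$, it meets $L+a$, and $\mathscr C\cap A$ has inner points in $A$.*

*Proof.* Let $n\in\mathscr C$ be isotropic. On $\mathscr C$ we have $t\ge0$, with equality only on $\mathbb Rn$. As $\mathscr C$ is polyhedral, it has finitely many isotropic rays, and $|x'|\ll t$ on it. So $q(x)\gg|x|\operatorname{dist}(x,\mathbb Rn)$ in a conic neighborhood of $n$ in $\mathscr C$. Away from the isotropic rays, $q(x)\gg|x|^2$.

The series therefore converges if, for each $n$, only finitely many $x\in(L+a)\cap\mathscr C$ satisfy

$$\operatorname{dist}(x,\mathbb Rn)\le|x|^{-3/4}.\tag{5.2}$$

Since $L+a$ is discrete modulo $A$, large solutions lie in $A$. So we may assume $a\in A$. Put $m=\dim A$.

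If $m\ge3$, take algebraic coordinates $\ell_1,\dots,\ell_m$ on $A$ of which all but one vanish on $n$. Then (5.2) gives $\prod_i|\ell_i(x)|\ll|x|^{-1/2}$. Apply Theorem 1.2 to the forms $l_0$ and $\ell_i(l+l_0a)$ on $\mathbb Z\times(L\cap A)$, at $l_0=1$. The vectors $x-a$ lie in finitely many rational affine hyperplanes of $A$. None of them is parallel to $n$, so each contains only finitely many solutions.

If $m=2$ and $\mathscr C\cap A\subseteq\mathbb Rn$, there is at most one solution in $A$, since $n$ is irrational.

If $m=2$ and $\mathscr C\cap A$ has inner points, it is a sector with edge $n$. The plane $A$ has signature $(1,1)$ and is anisotropic over $\mathbb Q$. So $L\cap A$ has an isometry $\gamma$ with positive eigenvalues that expands $n$. In the component of $\{q>0\}\cap A$ that meets the sector, take a compact disc containing a fundamental domain for $L\cap A$. Its images under high powers of $\gamma$ lie in the sector, and each meets $L+a$. This gives infinitely many terms with bounded $q$.

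If $m=1$, there are infinitely many terms with $q=0$. ∎

# References

[AB24] S. Alexandrov, K. Bendriss. *Mock modularity of Calabi-Yau threefolds.* arXiv:2411.17699.

[Ale+18] S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline. *Indefinite theta series and generalized error functions.* Selecta Math. 24 (2018).

[BKZ23] K. Bringmann, J. Kaszian, J. Zhou. *Modularity of counting functions of convex planar polygons with rationality conditions.* arXiv:2301.00902.

[BS24] E. Breuillard, N. de Saxcé. *A subspace theorem for manifolds.* J. Eur. Math. Soc. (2024).

[Dan85] S. G. Dani. *Divergent trajectories of flows on homogeneous spaces and Diophantine approximation.* J. Reine Angew. Math. 359 (1985).

[FK19] J. Funke, S. Kudla. *On some incomplete theta integrals.* Compos. Math. 155 (2019).

[FK21] J. Funke, S. Kudla. *Indefinite theta series: the case of an N-gon.* arXiv:2109.10979.

[FW94] G. Faltings, G. Wüstholz. *Diophantine approximations on projective spaces.* Invent. Math. 116 (1994).

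[KM86] S. Kudla, J. Millson. *The theta correspondence and harmonic forms I.* Math. Ann. 274 (1986).

[Kud18] S. Kudla. *Theta integrals and generalized error functions.* Manuscripta Math. 155 (2018).

[Naz18] C. Nazaroğlu. *r-tuple error functions and indefinite theta series of higher-depth.* Commun. Number Theory Phys. 12 (2018).

[Sch80] W. M. Schmidt. *Diophantine Approximation.* Lecture Notes in Math. 785, Springer, 1980.

[Vig77] M.-F. Vignéras. *Séries thêta des formes quadratiques indéfinies.* In: Modular Functions of One Variable VI, Lecture Notes in Math. 627, Springer, 1977.

[Wes16] M. Westerholt-Raum. *Indefinite theta series on cones.* arXiv:1608.08874.

[Zwe02] S. Zwegers. *Mock theta functions.* PhD thesis, Universiteit Utrecht, 2002.
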